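\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mquestion}{Motivating Question}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Proposition*}{Proposition}

\newcommand{\spar}[1]{\medskip\refstepcounter{theorem}%
  \noindent\textbf{\thetheorem.}\label{#1}}

\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\loc}{loc}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
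\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{{\bar k}}
\newcommand{\lgeom}{{\mathrm{l.g.}}}
\newcommand{\pt}{{\mathrm{pt}}}
\newcommand{\tors}{{\mathrm{tors}}}

\title{The motivic Weil height machine via zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betts and Dan-Cohen have extended Weil's height machine from the algebraic
points of a curve of positive genus over a global field to the locally
geometric augmentations of its motivic cochain algebra. We give a short proof
of their theorem. An augmentation determines a zero-cycle class with rational
coefficients, and if the augmentation comes from a point at even one place,
then this class is the class of an algebraic point. The height of the
augmentation is the classical height of that point. Neither local heights nor
the motivic algebra of a $\Gm$-torsor is needed.

The same observation gives the motivic Northcott property and the
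realisationwise version of the theorem. Combined with the Mordell--Lang
theorem, it removes the rank hypothesis from the motivic Manin--Dem'janenko
theorem for curves of genus at least two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck's Section Conjecture predicts that the rational points of a
projective hyperbolic curve over a number field can be recovered from a
homotopical invariant, its \'etale fundamental group. Betts and Dan-Cohen
\cite{BD} study a motivic counterpart of this prediction. If $Y$ is a smooth
variety over a field $F$, its cohomological motive $C^*(Y)$ is a commutative
algebra in the $\infty$-category $\DM(F,\QQ)$ of Voevodsky motives
\cite{DS,Iwanari}. An \emph{augmentation} of $Y$ is a homotopy class of algebra
maps $C^*(Y)\to\QQ(0)$, and the set of these is denoted by $\Aug(Y/F)$. Pulling
back along rational points gives a map
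\[
\kappa\colon Y(F)\to\Aug(Y/F).
\]

\begin{definition}[{\cite[Definition 9.11]{BD}}]
Suppose that $F$ is algebraic over a global field. An element
$\alpha\in\Aug(Y/F)$ is \emph{locally geometric} if for every place $v$ of $F$
there is a point $x_v\in Y(F_v)$ such that the base change $\alpha_{F_v}$ equals
$\kappa(x_v)$. These elements form the subset $\Aug(Y/F)^\lgeom$.
\end{definition}

For projective curves of genus at least two, locally geometric augmentations
are conjectured in \cite{BD} to be the same thing as rational points. The main
theorem of that paper shows that they at least have heights.

\begin{Theorem*}[Betts--Dan-Cohen; see \ref{thm:main} below]
Let $k$ be a global field, and let $X/\kbar$ be a smooth projective curve of
genus $\ge1$. Each line bundle $L$ on $X$ determines a function
\[
h_L\colon\Aug(X/\kbar)^\lgeom\to\RR,
\]
well defined up to a bounded function. These functions extend the classical
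Weil heights, are additive in $L$ and functorial in $X$, and are compatible with
N\'eron--Tate heights on abelian varieties.
\end{Theorem*}

The original proof writes a power $L^{\otimes m}$ as the restriction of a line
bundle $M$ on the Jacobian, and pulls back the N\'eron--Tate height
$\frac1m\hat h_M$. The hard part is to show that the choice of $M$ does not
matter. For this, Betts and Dan-Cohen determine the motivic algebra of a
$\Gm$-torsor, compute its augmentations, extend local N\'eron--Tate heights to
them, and integrate local bounds over all places
\cite[\S\S2--4 and 7--9]{BD}. Our proof begins with a different question.

\begin{mquestion}
Can a height distinguish a locally geometric augmentation from an algebraic
point?
\end{mquestion}

It cannot. If we forget that an augmentation $\alpha$ respects the algebra
structure, what remains is a morphism of motives $C^*(X)\to\QQ(0)$. Such a
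morphism is a zero-cycle class
\[
z(\alpha)\in\CH_0(X)\otimes\QQ=\Pic(X)\otimes\QQ.
\]

\begin{Proposition*}[See \ref{prop:key} below]
Suppose that $\alpha\in\Aug(X/\kbar)$ comes from a point $x\in X(K)$ after some
field extension $K/\kbar$. Then $x$ is already defined over $\kbar$, and
$z(\alpha)=[x]$.
\end{Proposition*}

The reason is that some positive multiple of the divisor class $[x]$ is defined
over $\kbar$, while multiplication by a positive integer on the Jacobian has
finite fibres. We can now set $h_L(\alpha)$ equal to a classical Weil height of
$x$. The class $z(\alpha)$ determines $x$ only up to torsion in the Jacobian,
but one can choose Weil heights which do not see this ambiguity. Since $z$
commutes with pushforward, each property of the motivic height is then the
corresponding classical property evaluated at $x$. The only theorem about
motives which this argument uses is Voevodsky's comparison with Chow motives.

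The proposition also reduces finiteness questions about the classes
$z(\alpha)$ to questions about algebraic points. In this way we recover both
Northcott theorems of \cite{BD} (see \ref{thm:northcott}). We also obtain the
following statement, which the motivic Manin--Dem'janenko theorem
\cite[Theorem 10.1]{BD} gives under a hypothesis on Mordell--Weil ranks. Unlike
that theorem, it relies on the work of Faltings.

\begin{Theorem*}[See \ref{thm:finite} below]
Let $X$ be any smooth projective curve of genus $\ge2$ over a number field $k$,
and let $f\colon X_\kbar\to A$ be a morphism to an abelian variety. Then the
image of $\Aug(X/k)^\lgeom$ in $\Aug(A/\kbar)$ is finite.
\end{Theorem*}

\subsection{Further discussion}

The closest precedent for our argument is in \cite{BD} itself. The torsion
relation satisfied by the local points $x_v$ appears in the proof of
\cite[Lemma 9.17]{BD}. Their algebraicity, for curves of genus $\ge2$ at finite
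places of number fields, is implicit in \cite[Theorem 9.19]{BD} and its proof.
Both occur there after the height machine has been built, as part of its
applications. What we add is that algebraicity can be proved first, by an
elementary argument valid in every positive genus and every characteristic, and
that the height machine follows from it. The description of line bundles on $X$
in Lemma \ref{lem:packet} is standard and is also \cite[Lemma 9.13]{BD}; we
include its proof. Confining local points to a finite subscheme by means of a
map to an abelian variety is familiar from the study of finite descent; see
Stoll \cite[\S8]{Stoll} and Betts--Kumpitsch--L\"udtke \cite[Theorem E]{BKL}.

We bypass, and do not reprove, the description of the motivic algebra of a
$\Gm$-torsor \cite[Theorem 7.2]{BD}, which has other uses \cite{DC}. We also do
not claim that a locally geometric augmentation is determined by its
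zero-cycle, and our results do not settle the conjecture mentioned above.

\subsection*{Structure and outline}
Section \ref{sec:packets} contains two lemmas on curves. In
\S\ref{sec:cycle} we attach a zero-cycle to an augmentation, and in
\S\ref{sec:heights} we prove the main theorem. The last two sections are
complements which that proof does not use: \S\ref{sec:finite} treats
finiteness, and \S\ref{sec:real} treats the weaker, realisationwise, notion of
local geometricity.

\subsection*{Notations and conventions}
Throughout, $k$ is a global field of any characteristic and $\kbar$ is an
algebraic closure. Curves are smooth, projective and geometrically connected.
For an abelian group $G$ we write $G_\QQ=G\otimes\QQ$. The symbol $O(1)$ denotes
a function bounded on the whole of its domain. We write $\Hom$ for morphisms in
the homotopy category of $\DM(F,\QQ)$, and $C_*(Y)$ for the homological motive
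of $Y$, so that $C^*(Y)=C_*(Y)^\vee$. We work with motives with transfers. With
rational coefficients these are equivalent to the \'etale motives used in
\cite{BD}, by \cite[Theorems 16.1.4 and 16.2.18]{CD}.

\section{Preliminaries: Torsion packets}\label{sec:packets}

\spar{par:jac}
Let $X/\kbar$ be a curve of genus $\ge1$ with Jacobian $J$, so that
$J(K)=\Pic^0(X_K)$ for every field $K\supseteq\kbar$. Fix $b\in X(\kbar)$, and
let $\iota\colon X\to J$ be the map $x\mapsto[x]-[b]$. Then $\iota$ is a closed
immersion, and $\iota^*\colon\Pic^0(J)\to\Pic^0(X)$ is an isomorphism
\cite[\S\S2 and 6]{Milne}.

A \emph{torsion packet} is a nonempty fibre of the map
$X(\kbar)\to\Pic(X)_\QQ$, $x\mapsto[x]$. Thus $x$ and $x'$ lie in the same
packet exactly when $\iota(x)-\iota(x')$ is torsion.

\begin{lemma}\label{lem:algebraic}
Let $K/\kbar$ be a field extension. Suppose that $z\in\Pic(X)_\QQ$ and
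$x\in X(K)$ satisfy $z_K=[x]$ in $\Pic(X_K)_\QQ$. Then $x\in X(\kbar)$, and
$z=[x]$ in $\Pic(X)_\QQ$.
\end{lemma}

\begin{proof}
By clearing denominators and then killing a torsion class, we find $n\ge1$ and
$D\in\Pic(X)$ such that $nz=D$ in $\Pic(X)_\QQ$ and $n[x]=D_K$ in $\Pic(X_K)$.
Then $y=D-n[b]$ is a point of $J(\kbar)$, and $n\iota(x)=y$ in $J(K)$.

The morphism $n\iota\colon X\to J$ is a closed immersion followed by an
isogeny, so its fibre over $y$ is a finite $\kbar$-scheme. As $\kbar$ is
algebraically closed, every $K$-point of this fibre is a $\kbar$-point. Hence
$x\in X(\kbar)$. The equation $n\iota(x)=y$ now holds in the subgroup $J(\kbar)$
of $J(K)$, where it says that $n[x]=D$ in $\Pic(X)$.
\end{proof}

\spar{par:classical}
We recall the classical theory of heights \cite[Theorem 2.3.8 and \S9.2]{BG}.
For a line bundle $L$ on a projective variety $Y/\kbar$, the \emph{Weil heights
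for $L$} form one class of functions $Y(\kbar)\to\RR$ modulo bounded functions.
They have the following properties.
\begin{itemize}
\item[(W1)] The sum of a Weil height for $L_1$ and a Weil height for $L_2$ is a
Weil height for $L_1\otimes L_2$.
\item[(W2)] If $w$ is a Weil height for $L$ and $f\colon Y'\to Y$ is a morphism
of projective varieties, then $w\circ f$ is a Weil height for $f^*L$.
\item[(W3)] A line bundle $M$ on an abelian variety $A$ has a unique Weil height
which is the sum of a quadratic form and a linear form on $A(\kbar)$. This is
the N\'eron--Tate height $\hat h_M$.
\end{itemize}
Since $\RR$ is torsion-free, $\hat h_M$ factors through
$A(\kbar)/A(\kbar)_\tors=A(\kbar)_\QQ$.

\begin{lemma}\label{lem:packet}
Let $L$ be a line bundle on $X$. Then $L^{\otimes m}\simeq\iota^*M$ for some
$m\ge1$ and some line bundle $M$ on $J$. Consequently $L$ has a Weil height
which is constant on each torsion packet.
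\end{lemma}

\begin{proof}
Choose an ample line bundle $N$ on $J$, and put $m=\deg\iota^*N>0$ and
$d=\deg L$. The bundle $L^{\otimes m}\otimes\iota^*N^{\otimes-d}$ has degree
zero, so it is $\iota^*M_0$ for some $M_0\in\Pic^0(J)$. Take
$M=M_0\otimes N^{\otimes d}$. By (W1)--(W3), the function
$\frac1m\hat h_M\circ\iota$ is a Weil height for $L$. It is constant on packets
because $\hat h_M$ factors through $J(\kbar)_\QQ$.
\end{proof}

\section{The zero-cycle of an augmentation}\label{sec:cycle}

\spar{par:chow}
Let $Y$ be a smooth projective variety over a perfect field $F$. A zero-cycle on
$Y$ is a finite correspondence from $\Spec F$ to $Y$, so it defines a morphism
$\QQ(0)\to C_*(Y)$. This construction, followed by transposition, gives
isomorphisms
\begin{equation}\label{eq:chow}\tag{$*$}
\CH_0(Y)_\QQ\xrightarrow{\ \sim\ }\Hom\big(\QQ(0),C_*(Y)\big)
\xrightarrow{\ \sim\ }\Hom\big(C^*(Y),\QQ(0)\big).
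\end{equation}
These are standard parts of Voevodsky's comparison with Chow motives. In
effective motives the middle group is the zeroth Suslin homology of $Y$
\cite[Proposition 14.18]{MVW}, which is $\CH_0(Y)_\QQ$ because $Y$ is
projective, and inverting the Tate object does not change it \cite{Vcancel}.
The second map is bijective because $C_*(Y)$ is dualisable, being the image of
a Chow motive under a tensor functor \cite[Proposition 2.1.4]{Vtri}.

The maps \eqref{eq:chow} commute with pushforward along morphisms, since
pushing forward a zero-cycle is composing correspondences. They commute with
extensions of perfect fields, since base change of motives is a tensor functor
induced by base change of correspondences. They send the class of a point
$y\in Y(F)$ to the pullback map $y^*$.

\spar{par:z}
For $\alpha\in\Aug(Y/F)$, define $z(\alpha)\in\CH_0(Y)_\QQ$ to be the class
which corresponds under \eqref{eq:chow} to the morphism of motives underlying
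$\alpha$. For a morphism $f\colon Y\to Y'$ of smooth projective varieties, write
$f_*\alpha=\alpha\circ f^*\in\Aug(Y'/F)$. The three compatibilities just noted
say that
\begin{equation}\label{eq:z}\tag{$**$}
z(f_*\alpha)=f_*z(\alpha),\qquad
z(\alpha_K)=z(\alpha)_K,\qquad
z(\kappa(y))=[y]
\end{equation}
for every such $f$, every perfect extension $K/F$ and every $y\in Y(F)$.

\begin{definition}\label{def:pointlike}
Let $X/\kbar$ be a curve of genus $\ge1$, and identify $\CH_0(X)$ with
$\Pic(X)$. For $\alpha\in\Aug(X/\kbar)$, put
\[
P(\alpha)=\{x\in X(\kbar): [x]=z(\alpha)\text{ in }\Pic(X)_\QQ\}.
\]
This set is either empty or a torsion packet. We call $\alpha$
\emph{pointlike} if it is nonempty, and write $\Aug(X/\kbar)^\pt$ for the set of
pointlike augmentations.
\end{definition}

\begin{proposition}\label{prop:key}
Let $X/\kbar$ be a curve of genus $\ge1$ and let $\alpha\in\Aug(X/\kbar)$. If
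$\alpha_K=\kappa(x)$ for some field extension $K/\kbar$ and some $x\in X(K)$,
then $x\in P(\alpha)$. In particular,
\[
\Aug(X/\kbar)^\lgeom\subseteq\Aug(X/\kbar)^\pt.
\]
\end{proposition}

\begin{proof}
We may enlarge $K$ so that it is algebraically closed. By \eqref{eq:z},
\[
z(\alpha)_K=z(\alpha_K)=z(\kappa(x))=[x],
\]
and Lemma \ref{lem:algebraic} gives $x\in P(\alpha)$. For the last assertion,
take $K=\kbar_v$ for any one place $v$.
\end{proof}

\section{Weil heights of augmentations}\label{sec:heights}

\spar{par:a}
Let $A$ be an abelian variety over a perfect field $F$. Adding up the geometric
points of a zero-cycle defines the Albanese homomorphism
$s\colon\CH_0(A)\to A(F)$. We put
\[
a=s_\QQ\circ z\colon\Aug(A/F)\to A(F)_\QQ.
\]
By \eqref{eq:z}, $a(\kappa(y))=y\otimes1$ for all $y\in A(F)$. When $F=\kbar$,
the N\'eron--Tate height of $\beta\in\Aug(A/\kbar)$ with respect to a line
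bundle $M$ is
\[
\hat h_M(\beta):=\hat h_M(a(\beta)).
\]
This is the same function as in \cite{BD}; see Remark \ref{rmk:bijective}.

\begin{theorem}[{Motivic Weil height machine, \cite[Theorem 9.12]{BD}}]
\label{thm:main}
Let $k$ be a global field. To each curve $X/\kbar$ of genus $\ge1$ and each
$L\in\Pic(X)$ one can attach a function $h_L\colon\Aug(X/\kbar)^\lgeom\to\RR$ in
such a way that:
\begin{enumerate}
\item $h_{L_1\otimes L_2}=h_{L_1}+h_{L_2}+O(1)$ for all $L_1,L_2\in\Pic(X)$;
\item $h_{f^*L}=h_L\circ f_*+O(1)$ whenever $f\colon X\to Y$ is a morphism to a
curve of genus $\ge1$ and $L\in\Pic(Y)$;
\item $h_{f^*M}=\hat h_M\circ f_*+O(1)$ whenever $f\colon X\to A$ is a morphism
to an abelian variety and $M\in\Pic(A)$;
\item $h_L\circ\kappa$ is a Weil height for $L$ on $X(\kbar)$.
\end{enumerate}
Properties \textup{(1)} and \textup{(3)} determine each $h_L$ up to a bounded
function. The same statements hold on the larger sets $\Aug(X/\kbar)^\pt$.
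\end{theorem}

\begin{proof}
Locally geometric augmentations include the image of $\kappa$ and are preserved
by the maps $f_*$. So by Proposition \ref{prop:key} it is enough to construct
the functions on pointlike augmentations and then restrict them.

For every $X$ and $L$, use Lemma \ref{lem:packet} to choose a Weil height $w_L$
which is constant on torsion packets. For $\alpha$ pointlike, define
\[
h_L(\alpha)=w_L(x),\qquad\text{where $x$ is any point of }P(\alpha).
\]
Property (1) follows from (W1). Property (4) holds because $x\in P(\kappa(x))$
for every $x\in X(\kbar)$.

Now let $x\in P(\alpha)$, and let $f$ be a morphism from $X$ to a smooth
projective variety. By \eqref{eq:z},
\[
z(f_*\alpha)=f_*[x]=[f(x)].
\]
In the situation of (2), this says that $f_*\alpha$ is pointlike and that
$f(x)\in P(f_*\alpha)$. Hence, by (W2),
\[
h_L(f_*\alpha)=w_L(f(x))=w_{f^*L}(x)+O(1)=h_{f^*L}(\alpha)+O(1).
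\]
In the situation of (3), it gives $a(f_*\alpha)=f(x)\otimes1$. Hence, by (W2)
and (W3),
\[
\hat h_M(f_*\alpha)=\hat h_M(f(x))=w_{f^*M}(x)+O(1)=h_{f^*M}(\alpha)+O(1).
\]
Each error term is the value at $x$ of a fixed bounded function on $X(\kbar)$,
so it is bounded independently of $\alpha$.

For uniqueness, write $L^{\otimes m}\simeq\iota^*M$ as in Lemma
\ref{lem:packet}. On either set of augmentations, (1) and (3) force
$h_L=\frac1m\hat h_M\circ\iota_*+O(1)$.
\end{proof}

\begin{remark}\label{rmk:bijective}
The map $a$ is bijective, although the proof above does not need this. We
recall the argument of \cite[Proposition 6.4]{BD}. Let $M_1(A)$ be the motive
defined by the homotopy invariant sheaf with transfers $A\otimes\QQ$, so that
$\Hom(\QQ(0),M_1(A))=A(F)_\QQ$. Summation defines a morphism $C_*(A)\to M_1(A)$.
A theorem of Iwanari \cite[Theorem 6.16]{Iwanari}, based on \cite{AEH}, says
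that its dual exhibits $C^*(A)$ as the free commutative algebra on
$M_1(A)^\vee$. Restriction to $M_1(A)^\vee$ is therefore a bijection
\[
\Aug(A/F)\to\Hom\big(M_1(A)^\vee,\QQ(0)\big)=A(F)_\QQ,
\]
and this map is $a$. Since $a(\kappa(y))=y\otimes1$, its inverse is the map
induced by $\kappa$. That is the identification through which $\hat h_M$ is
defined on $\Aug(A/\kbar)$ in \cite[\S9.1]{BD}.
\end{remark}

\section{Motivic Northcott and Mordell--Lang}\label{sec:finite}

In this section $k$ is a number field and $X/k$ is a curve of genus $\ge2$.

\spar{par:conseq}
For $\Sigma\subseteq\Aug(X_\kbar/\kbar)^\pt$, put
$P(\Sigma)=\bigcup_{\alpha\in\Sigma}P(\alpha)$. If $P(\Sigma)$ is finite, then
every $h_L$ is bounded on $\Sigma$, and moreover:
\begin{itemize}
\item[(a)] For every morphism $f\colon X_\kbar\to A$ to an abelian variety,
$f_*\Sigma$ is finite. Indeed, the bijection $a$ carries it to the image of
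$f(P(\Sigma))$ in $A(\kbar)_\QQ$.
\item[(b)] There is a finite $k$-subscheme $Z\subset X$ which contains, for
every place $v$ of $\kbar$, each $x_v\in X(\kbar_v)$ such that $\kappa(x_v)$ is
the base change of an element of $\Sigma$. By Proposition \ref{prop:key} we may
take the image of $P(\Sigma)$ in $X$, with its reduced structure.
\end{itemize}
These are the conclusions of \cite[Theorems 9.16 and 9.19]{BD}, so both of
those theorems follow from the next one.

\begin{theorem}[Northcott property]\label{thm:northcott}
Let $\Sigma\subseteq\Aug(X_\kbar/\kbar)^\pt$ and let $d\ge1$. Suppose that $h_L$
is bounded above on $\Sigma$ for some ample $L$, and that each
$\alpha\in\Sigma$ comes from $\Aug(X_{k'}/k')$ for some field $k'\subset\kbar$
with $[k':k]\le d$. Then $P(\Sigma)$ is finite.
\end{theorem}

\begin{proof}
On a fixed curve of genus $\ge2$ in characteristic zero, the torsion packets
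are finite \cite{Raynaud} and their cardinalities have a common upper bound $N$
\cite{BP}. If $\alpha$ comes from $k'$, then $z(\alpha)$ comes from
$\Pic(X_{k'})_\QQ$, so $\Gal(\kbar/k')$ permutes $P(\alpha)$. Hence every point
of $P(\Sigma)$ has degree at most $Nd$ over $k$. By the definition of $h_L$, the
Weil height $w_L$ is bounded above on $P(\Sigma)$. Northcott's theorem
\cite[\S2.4]{BG} says that such a set of points is finite.
\end{proof}

If the field of definition is fixed, then no bound on the height need be
assumed.

\begin{theorem}\label{thm:finite}
Let $\Sigma$ be the set of pointlike augmentations of $X_\kbar$ which come from
$\Aug(X/k)$. Then $\Sigma$ contains the image of $\Aug(X/k)^\lgeom$, and
$P(\Sigma)$ is finite.
\end{theorem}

\begin{proof}
For the first claim, embed $\kbar$ over $k$ into an algebraic closure $K$ of
some $k_v$ and apply Proposition \ref{prop:key}. For the second we may enlarge
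$k$, and so assume that the base point $b$ is $k$-rational. If
$\alpha\in\Aug(X/k)$ and $x\in P(\alpha_\kbar)$, then
$\iota(x)\otimes1=z(\alpha)-[b]$ lies in $J(k)_\QQ$. Thus $\iota(P(\Sigma))$ is
contained in
\[
\Gamma=\{y\in J(\kbar): ny\in J(k)\text{ for some }n\ge1\},
\]
which has finite rank by the Mordell--Weil theorem. The Mordell--Lang theorem
for curves \cite{Faltings,Raynaud} (see also \cite{McQuillan}) says that in
characteristic zero a curve of genus $\ge2$ meets any finite rank subgroup of
its Jacobian in a finite set.
\end{proof}

\section{Local geometricity in realisations}\label{sec:real}

\spar{par:real}
Let $k$ be a number field, let $v$ be a place above a prime $p$, and let $G_v$
be the absolute Galois group of $k_v$. For a smooth geometrically connected
pointed variety $(Y,b)$ over $k$, let $U_Y$ be the $\QQ_p$-pro-unipotent \'etale
fundamental group of $(Y_\kbar,b)$. The definition of a \emph{realisationwise
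locally geometric} augmentation \cite[Definition 13.1]{BD} involves the
unipotent Kummer map $j_p$ and a localisation map $\loc_v^p$:
\[
Y(k_v)\xrightarrow{\ j_p\ }H^1\big(G_v,U_Y(\QQ_p)\big)
\xleftarrow{\ \loc_v^p\ }\Aug(Y/k).
\]
Both are natural in $(Y,b)$, and $\loc_v^p\circ\kappa=j_p$ on $Y(k)$. For an
abelian variety $(A,0)$, we have $U_A=V_pA$ and $j_p$ is the usual Kummer
homomorphism. We take these properties as part of the
set-up.\footnote{The maps are constructed in \cite{BD} from a functorial bar
construction. Its comparison with the Tannakian fundamental group comes from
\cite{DS}, subject to a foundational caveat recorded in the introduction of
\cite{BD}. We use that comparison only for abelian varieties, and only in this
section.} Among the conditions imposed by the definition is that
$\loc_v^p(\alpha)$ lie in the image of $j_p$. This one condition is enough.

\begin{proposition}\label{prop:real}
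Let $(X,b)$ be a pointed curve of genus $\ge1$ over $k$, and let
$\alpha\in\Aug(X/k)$. If $\loc_v^p(\alpha)=j_p(x)$ for one place $v\mid p$ and
some $x\in X(k_v)$, then $\alpha_\kbar$ is pointlike.
\end{proposition}

\begin{proof}
The class $z(\alpha)$ has degree one, because $\alpha$ preserves the unit.
Choose $n\ge1$ and $y\in J(k)$ with $n(z(\alpha)-[b])=y\otimes1$, and put
$g=n\iota\colon(X,b)\to(J,0)$. Then
\[
a(g_*\alpha)=s_\QQ(g_*z(\alpha))=n(z(\alpha)-[b])=a(\kappa(y)),
\]
so $g_*\alpha=\kappa(y)$ by Remark \ref{rmk:bijective}. By naturality,
\[
j_p(y)=\loc_v^p(g_*\alpha)=g_*\loc_v^p(\alpha)=g_*j_p(x)=j_p(g(x)).
\]

The kernel of $j_p\colon J(k_v)\to H^1(G_v,V_pJ)$ is torsion. Indeed, the Kummer
sequences embed $\varprojlim_r J(k_v)/p^r$ into $H^1(G_v,T_pJ)$, we have
$H^1(G_v,V_pJ)=H^1(G_v,T_pJ)_\QQ$, and $J(k_v)$ is the product of a finite group
and a finite free $\ZZ_p$-module \cite{Mattuck}. Therefore $y-n\iota(x)$ is
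torsion, which means that $z(\alpha)_{k_v}=[x]$ in $\Pic(X_{k_v})_\QQ$. Embed
$\kbar$ over $k$ into an algebraic closure $K$ of $k_v$, and apply Lemma
\ref{lem:algebraic} to $z(\alpha_\kbar)$.
\end{proof}

\begin{corollary}[{\cite[Theorem 13.3]{BD}}]
For a number field $k$, Theorem \ref{thm:main} remains true when
$\Aug(X/\kbar)^\lgeom$ is replaced by the direct limit, over finite extensions
$k'/k$, of the sets of realisationwise locally geometric augmentations over
$k'$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:real}, base change to $\kbar$ maps this direct limit
into $\Aug(X/\kbar)^\pt$. Base change commutes with $\kappa$, with $a$ and with
the maps $f_*$, so the pullbacks of the functions $h_L$ satisfy (1)--(4).
Uniqueness is proved as before.
\end{proof}

The results of \S\ref{sec:finite} were stated for pointlike augmentations, so
they too apply in the realisationwise setting.

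\end{document}
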